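\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Volume and entropies of fibered branched covers]
{Hyperbolic volume from the entropies of fibered branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kojima and McShane, the normalized entropy of a closed hyperbolic surface bundle is at least a universal constant times its volume. Let $\kappa$ be the best such constant. We prove that the volume of every closed hyperbolic $3$-manifold $M$ equals $1/\kappa$ times the infimum of normalized entropy per sheet over the fibered branched covers of $M$. More precisely, if $M'$ is a sufficiently deep finite cover of $M$ and $g$ is large, then the minimal entropy of genus $g$ hyperbolic bundles that are branched double covers of $M'$ is $\kappa\vol(M')/g$, up to a factor arbitrarily close to $1$. The proof rests on an upper bound for this minimal entropy in terms of a Heegaard diagram, which is logarithmic in the intersection numbers and asymptotically optimal.
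\end{abstract}
\maketitle

\section{Introduction}

Our subject is a sharp quantitative form of Sakuma's branched virtual fibering theorem. Closed manifolds are assumed connected and orientable. Let $\Sigma_g$ be the closed surface of genus $g$. For a mapping class $\phi=[f]$ of a surface $\Sigma$, write
$$T_\phi=\Sigma\times\R\,/\,(x,t)\sim(f(x),t+1)$$
for its mapping torus. It is hyperbolic exactly when $\phi$ is pseudo-Anosov \cite{Th82}. In that case $\lambda(\phi)>1$ denotes the dilatation, $\log\lambda(\phi)$ is the {\it entropy}, and $\Ent(\phi)=|\chi(\Sigma)|\log\lambda(\phi)$ is the {\it normalized entropy}.

\begin{thm}[Sakuma \cite{Sa}, Brooks \cite{Br}]
A closed $3$-manifold with a Heegaard splitting of genus $g\ge2$ has a $2$-fold branched cover that is a hyperbolic $\Sigma_g$-bundle over the circle.
\end{thm}

Following Hirose and Kin \cite{HK1}, let $D_g(M)$ be the set of mapping classes of $\Sigma_g$ whose mapping tori are $2$-fold covers of $M$ branched over links, and let $\delta(D_g(M))$ be the least dilatation of its pseudo-Anosov members. They proved that $\log\delta(D_g(M))$ has order $1/g$ for $M=S^3$ \cite{HK1}, and later for infinitely many $M$ \cite{HK2}. The volumes of these bundles are studied in \cite{HKK}. These results leave open what the coefficient of $1/g$ measures about $M$.

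There is a lower bound from geometry. Put
$$\kappa=\inf\frac{\Ent(\phi)}{\vol(T_\phi)},$$
where $\phi$ runs over the pseudo-Anosov classes of all closed surfaces. The comparison of entropy with volume was taken up by Kin, Kojima and Takasawa \cite{KKT}. Kojima and McShane \cite{KM} proved that $\kappa\ge1/3\pi$, and Rudd \cite{Ru} has improved their constant. The examples of \cite{AD} give $\kappa<0.53$. If $M$ is hyperbolic and $T_\phi\to M$ has degree $d$, then $\vol(T_\phi)\ge d\vol(M)$ \cite[Chapter 6]{Th79}, and so
\begin{equation}\label{eq:lower}
\Ent(\phi)\ge\kappa\,d\vol(M).
\end{equation}
Our main theorem says that, after passing to a finite cover, this is the only constraint.

\begin{theorem}\label{thm:main}
Let $M$ be a closed hyperbolic $3$-manifold and let $\varepsilon>0$. Then $M$ has a finite cover $M_0$ such that, for every finite cover $M'$ of $M_0$,
$$\kappa\,\frac{\vol(M')}{g-1}\ \le\ \log\delta(D_g(M'))\ \le\ (\kappa+\varepsilon)\,\frac{\vol(M')}{g-1}$$
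for all sufficiently large $g$ (depending on $M'$).
\end{theorem}

Thus the Kojima--McShane inequality turns into a formula for the volume.

\begin{cor}\label{cor:volume}
For every closed hyperbolic $3$-manifold $M$,
$$\vol(M)=\frac1\kappa\,\inf\frac{\Ent(\phi)}{d},$$
where the infimum is over all $d\ge1$ and all $d$-fold branched covers $T_\phi\to M$ with $\phi$ pseudo-Anosov.
\end{cor}

The point is that one constant serves all $M$; we do not determine its numerical value. Agol's theorem \cite{Ag} provides a fibered cover of $M$, but gives no control of the ratio $\Ent/\vol$, and lifting a fibration to further covers does not change that ratio.

Theorem~\ref{thm:main} is deduced from an effective version of Sakuma's construction. Its statement uses three notions.
\medskip

\noindent
{\bf 1. Diagrams.}
A {\it diagram} $(\Sigma,A_1,A_2)$ of $M$ consists of a Heegaard splitting $M=H_1\cup_\Sigma H_2$ and transverse closed $1$-manifolds $A_1,A_2\subset\Sigma$. We require that the components of $A_i$ bound disks in $H_i$ and cut $\Sigma$ into planar surfaces, called {\it pieces}. There may be many pieces. The {\it genus} of the diagram is that of $\Sigma$.
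\medskip

\noindent
{\bf 2. Width.}
The {\it weight} of a piece cut out by $A_i$ is the number of endpoints of arcs of $A_{3-i}$ in it. The {\it width} of the diagram is the largest weight of a piece, over $i=1,2$. A diagram of genus $h$ lifts to a $d$-fold cover as a diagram of genus $d(h-1)+1$ and of the same width.
\medskip

\noindent
{\bf 3. Filling diagrams.}
A diagram is {\it filling} if no piece is a disk or an annulus, and each component of $\Sigma\setminus(A_1\cup A_2)$ is a disk with at least four corners.

\begin{theorem}\label{thm:diagram}
There is a universal constant $C_0$ with the following property. If a closed $3$-manifold $M$ has a filling diagram of genus $h$ and width $w$, then
$$\limsup_{g\to\infty}\ g\log\delta(D_g(M))\le(2h+1)\log(C_0w).$$
\end{theorem}

\begin{cor}\label{cor:heegaard}
If a closed hyperbolic $3$-manifold $M$ has a diagram of genus $h$ and width $w$, then
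$$\vol(M)\le\kappa^{-1}(2h+1)\log(C_0w).$$
For each $M$, the ratio of the two sides comes arbitrarily close to $1$ on diagrams of finite covers of $M$.
\end{cor}

\begin{rem}
The handle decomposition associated with a triangulation gives a filling diagram, whose regions are hexagons. So Theorem~\ref{thm:diagram} and Penner's lower bound \cite{Pe} also show that $\log\delta(D_g(M))$ has order $1/g$ for each closed $M$, which covers the question at the end of \cite{HK1}. Corollary~\ref{cor:heegaard} may be compared with Cooper's volume bound \cite{Co}, which is linear in the length of a presentation.
\end{rem}

\begin{rem}
Several ideas below are borrowed. Writing the monodromy as a product of two reflections is Sakuma's construction \cite{Sa}. Twisting to make it pseudo-Anosov is in the spirit of \cite{Br,LM}. The passage to large genus follows McMullen \cite{Mc}, combined with Dehn filling as in \cite{AD} and the Montesinos trick \cite{Mon}. Comparing two lattices through the action of one on the homogeneous space of the other, and approximating that action by finite ones, comes from the work of L\"oh and Pagliantini \cite{LP} and of Frigerio, L\"oh, Pagliantini and Sauer \cite{FLPS} on integral simplicial volume. Liu \cite{Li} also bounds entropies by means of Heegaard diagrams. His bounds concern unnormalized entropies of fibrations of unbranched covers, and use Floer homology.
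\end{rem}

\section{Proof of Theorem \ref{thm:diagram}}

Fix a filling diagram $(\Sigma,A_1,A_2)$ of $M$, of genus $h$ and width $w$. In this section $C$ stands for various universal constants.

Give each component $c$ of $A_i$ a thin collar with coordinates $(\theta,s)\in(\R/2\pi\Z)\times[-1,1]$, in which $c=\{s=0\}$. Choose a crossing point of components $\alpha\subset A_1$ and $\beta\subset A_2$. Their collars overlap there in a small square. We arrange that a diagonal $J$ of this square is the arc $\{\theta=0\}$ of both collars, with the same parameter $s$, and that the two fields $\partial/\partial\theta$ give $J$ the same co-orientation. Mark the points $p_1,p_2,p_3\in J$ with $s=-\frac12,0,\frac12$, and put $\Sigma^\circ=\Sigma\setminus\{p_1,p_2,p_3\}$.

Let $A_1^+$ be obtained from $A_1$ by replacing $\alpha$ with the four circles $\alpha_0,\dots,\alpha_3$ at $s=-\frac34,-\frac14,\frac14,\frac34$. Define $A_2^+$ and $\beta_0,\dots,\beta_3$ in the same way. No two components of $A_i^+$ are isotopic in $\Sigma^\circ$. The regions of $A_1^+\cup A_2^+$ are disks with at least four corners and at most one marked point. Hence $A_1^+$ and $A_2^+$ fill $\Sigma^\circ$.

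Next we construct two reflections. Let $P$ be a piece cut out by $A_i$. The arcs of $A_{3-i}$ cut $P$ into disks, so some of them form with $\partial P$ a connected set whose complement is a single disk. The frontier of a thin neighborhood of this set and of the collars is a circle, which runs alongside every component $c$ of $\partial P$. For each $c$, delete a short arc of this circle next to $c$. Join the two loose ends to the points $\theta=0,\pi$ of $c$ by disjoint arcs that wind at most twice around $c$ and have constant $\theta$ inside the collar. The resulting arcs join the boundary circles of $P$ in a cycle, so they cut $P$ into two disks.

Let $\tau_i$ be an orientation-reversing involution of $\Sigma$ that fixes all these arcs, exchanges the two disks of every piece, and equals $(\theta,s)\mapsto(-\theta,s)$ on the collars of $A_i$. Both $\tau_1$ and $\tau_2$ fix $J$ pointwise. Put $f_0=\tau_2\tau_1$.

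Now assign an integer {\it exponent} to every component of $A_1^+$ and $A_2^+$, and let $\mathfrak t_i$ be the corresponding product of powers of Dehn twists along $A_i^+$. On each collar we take $\mathfrak t_i(\theta,s)=(\theta+\rho(s),s)$, where $\rho(s)\in2\pi\Z$ except very near the twisting curves. Then $\tau_i'=\mathfrak t_i\tau_i$ is again an involution that fixes the marked points and reflects each component of $A_i$. Its fixed set $S_i$ still cuts every piece into two disks, which $\tau_i'$ exchanges. Put
$$f=\tau_2'\tau_1'=\mathfrak t_2\,f_0\,\mathfrak t_1^{-1}.$$

\begin{lem}\label{lem:reflections}
{\rm(1)} The involution $(x,t)\mapsto(\tau_1'x,-t)$ exhibits $T_f$ as a $2$-fold branched cover of $M$.

{\rm(2)} If the exponents are bounded by a universal constant and $f|_{\Sigma^\circ}$ is pseudo-Anosov, then $\lambda(f|_{\Sigma^\circ})\le(Cw)^2$.
\end{lem}

\begin{proof}
(1) Put $\iota_1(x,t)=(\tau_1'x,-t)$ and $\iota_2(x,t)=(\tau_2'x,1-t)$. Then $\iota_2\iota_1(x,t)=(f(x),t+1)$, so $T_f$ is a $2$-fold cover of $(\Sigma\times\R)/\langle\iota_1,\iota_2\rangle$ branched over a link. The level $t=\frac14$ splits this quotient into the mapping cylinders of the two projections $\Sigma\to\Sigma/\tau_i'$. The involution $\tau_i'$ folds each component of $A_i$ onto an arc and each piece onto a disk. Their mapping cylinders are disks and balls respectively. So the $i$th side is a handlebody with meridians $A_i$, and the quotient is $M$.

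(2) Let $G_i=A_i\cup S_i$. This graph is $\tau_i'$-invariant, it contains the marked points, and its faces are disks. For an essential loop $\gamma$ in $\Sigma^\circ$, let $\ell_i(\gamma)$ be the least number of crossings with edges of $G_i$ among loops that are freely homotopic to $\gamma$ in $\Sigma^\circ$ and avoid the vertices. Then $\ell_i(\tau_i'\gamma)=\ell_i(\gamma)$. As $\ell_i$ is length in the dual graph, it is comparable to word length of conjugacy classes. We claim that
\begin{equation}\label{eq:compare}
\ell_2\le Cw\,\ell_1,\qquad\ell_1\le Cw\,\ell_2 .
\end{equation}

Thicken $A_1\cup A_2$ to a union of squares, one per crossing, and rectangles, one per edge. The graph $G_i$ runs along each edge at most $C$ times, by its construction and the bound on the exponents. The function $\ell_i$ is unchanged by isotopies of $G_i$ fixing the marked points. So we may assume that $G_i$ lies in the thickening and meets each square and rectangle in at most $C$ straight segments.

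In each face $\Delta$ of $G_1$ draw a generic polygonal circle $c_\Delta$ just inside its boundary. This circle also has at most $C$ segments in each square and rectangle. It visits at most $Cw$ of them, since $\Delta$ lies in one piece. Hence $c_\Delta$ crosses $G_2$ at most $Cw$ times. A loop with $k$ crossings with $G_1$ is homotopic to a concatenation of $k$ subarcs of the circles $c_\Delta$ and $k$ short segments across edges of $G_1$, each segment meeting $G_2$ at most once. This proves the first inequality in \eqref{eq:compare}. The second is symmetric.

It follows that
$$\ell_1(f\gamma)\le Cw\,\ell_2(\tau_2'\tau_1'\gamma)=Cw\,\ell_2(\tau_1'\gamma)\le(Cw)^2\ell_1(\tau_1'\gamma)=(Cw)^2\ell_1(\gamma).$$
The dilatation is the exponential growth rate of the lengths of the iterates of an essential non-peripheral simple closed curve \cite[Chapter 14]{FM}. This proves (2).
\end{proof}

Let $X_0$ and $X$ be the mapping tori of $f_0$ and $f$ on $\Sigma^\circ$. Consider the link
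$$\cL=(A_1^+\times\{0\})\cup(A_2^+\times\{\tfrac12\})\subset X_0 .$$
Since $f=\mathfrak t_2f_0\mathfrak t_1^{-1}$, the manifold $X$ is obtained from $X_0$ by Dehn surgery on $\cL$. On a component with exponent $k$ the slope is $\mu\pm k\nu$, where $\mu$ is the meridian and $\nu$ is the longitude in the level surface.

\begin{lem}\label{lem:hyperbolic}
$X_0\setminus\cL$ is hyperbolic.
\end{lem}

\begin{proof}
Let $F$ be the complement of $\cL$ in the levels $t=0,\frac12$. It is incompressible and cuts $X_0\setminus\cL$ into two products of $\Sigma^\circ$ with an interval. So $X_0\setminus\cL$ is irreducible, and an incompressible torus $Z$ must meet $F$. Put $Z$ in minimal position with respect to $F$. Then $Z$ is cut into incompressible annuli in the two products, each of which is vertical or parallel into a level.

The curves removed from the two ends of a product are $A_1^+$ and $A_2^+$, or their images under $\tau_2$. They fill $\Sigma^\circ$, so a vertical annulus must encircle a puncture. If an annulus is parallel to a level annulus, then by minimality the latter contains a component of $\cL$, and it can contain only one. Consecutive annuli share a boundary curve. Therefore either all of them are vertical around one puncture, or all of them straddle one component of $\cL$. In both cases $Z$ is peripheral.

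An atoroidal Seifert manifold has at most three boundary tori, and ours has more. The lemma follows from Thurston's hyperbolization theorem \cite{Th82}.
\end{proof}

Let $\omega\in H^1(X;\Z)$ be the class of the fibration. To reach every large genus we need a second class.

\begin{lem}\label{lem:class}
There are exponents, bounded by a universal constant, for which $f|_{\Sigma^\circ}$ is pseudo-Anosov and the following holds. There are a class $\xi\in H^1(X;\Z)$ and bases $(m_j,l_j)$ for the homology of the three cusps of $X$ with
$$\omega(m_j)=0,\quad\omega(l_j)=1,\quad(\xi(m_j))_j=(1,1,-2),\quad(\xi(l_j))_j=(0,2,0).$$
For integers $a>0$ and $b$ with $|b|/a$ small, $a\omega+b\xi$ is a fibered class whose fiber has $|\chi|=(2h+1)a+2b$.
\end{lem}

\begin{proof}
Let $J_1$ and $J_2$ be the subarcs $p_1p_2$ and $p_2p_3$ of $J$. The map $f_0$ fixes $J$ pointwise and preserves its co-orientation, so $J_1\times S^1$ and $J_2\times S^1$ are co-oriented annuli in $X_0$. Let $P_1$ be the punctured annulus between $\alpha_1$ and $\alpha_2$ at level $0$, and $P_2$ the one between $\beta_1$ and $\beta_2$ at level $\frac12$. Co-orient them by $\partial/\partial t$. For an even integer $u$, let $\xi\in H^1(X_0\setminus\cL;\Z)$ be dual to
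\begin{equation}\label{eq:xi}
J_1\times S^1+2\,(J_2\times S^1)+u\,P_1+(2-u)\,P_2 .
\end{equation}
Up to signs, $(\xi(\mu),\xi(\nu))$ equals
$$(u,1),\quad(u,2),\quad(2-u,1),\quad(2-u,2)$$
on $\alpha_1,\alpha_2,\beta_1,\beta_2$, and equals $(0,0)$ on the other components of $\cL$. Give these four curves the exponents $\pm u$, $\pm u/2$, $\pm(2-u)$, $\pm(2-u)/2$, with signs chosen so that $\xi$ kills the surgery slopes. Then $\xi$ extends over $X$, whatever the other exponents are.

By Shimizu's lemma, the cusp neighborhoods of $X_0\setminus\cL$ whose boundary tori have systole $\frac12$ are embedded and disjoint. On a flat torus of systole $\frac12$, the number of slopes of length at most $2\pi$ is bounded by a universal number $K$. So we can choose $u\in\{0,2,\dots,8K\}$, and each remaining exponent in $\{0,\dots,K\}$, such that all surgery slopes are longer than $2\pi$. By the Gromov--Thurston $2\pi$ theorem \cite{BH}, $X$ then has a complete negatively curved metric of finite volume with hyperbolic cusps. Hence $f|_{\Sigma^\circ}$ is pseudo-Anosov.

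Let $m_j$ be a suitably oriented loop around $p_j$ at level $\frac14$. Let $l_j$ be the push-off of $\{p_j\}\times S^1$ along the co-orientation of $J$. The stated values of $\xi$ can be read from \eqref{eq:xi}.

A class near the ray of $\omega$ is fibered, and the Euler characteristic of its fiber is its value on the zero set of a generic vector field that is tangent to the levels and points out of the cusps \cite{Th86}. We construct such a field. First fill in the marked orbits, and let $Q$ be a neighborhood of the union of $J\times S^1$, the collar of $\alpha$ at level $0$, and the collar of $\beta$ at level $\frac12$. On $Q$ take a nowhere zero field that is positively transverse to $J\times S^1$ and equals $\partial/\partial\theta$ on the two collars. The twists preserve $\partial/\partial\theta$, so this field survives the surgery. Making it radial at the marked points creates three circles of zeros of index $-1$, parallel to $l_1,l_2,l_3$. Extend the field generically outside $Q$. The class $\xi$ vanishes on loops outside $Q$, because the surfaces in \eqref{eq:xi} lie in $Q$. So its value on the zero set is $-\sum_j\xi(l_j)=-2$. The value of $\omega$ is $\chi(\Sigma^\circ)=-(2h+1)$.
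\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
Take the exponents of Lemma~\ref{lem:class}. By the prime number theorem, for each large $g$ we can choose an odd prime $a$ not dividing $2g+1$, in such a way that $(2h+1)a/(2g+1)\to1$ as $g\to\infty$. Define the integer $b$ by
$$(2h+1)a+2b=2g+1 .$$
Then $b/a\to0$ and $a\nmid 2b$. For large $g$ the class $a\omega+b\xi$ is therefore primitive and fibered. Its fiber has $|\chi|=2g+1$, and the number of its punctures is
$$\gcd(b,a)+\gcd(b,a+2b)+\gcd(2b,a)=3 .$$
So the fiber has genus $g$. Call the monodromy $\phi_g^\circ$. By Fried \cite{Fr}, normalized entropy is continuous on a fibered cone and constant along rays. Together with Lemma~\ref{lem:reflections}(2) this gives
\begin{equation}\label{eq:fried}
(2g+1)\log\lambda(\phi_g^\circ)\ \longrightarrow\ (2h+1)\log\lambda(f|_{\Sigma^\circ})\le2(2h+1)\log(Cw).
\end{equation}

Filling the three punctures gives a mapping class $\phi_g$ of $\Sigma_g$. Its mapping torus is the Dehn filling of $X$ along the boundary slopes of the fiber. The $m_j$-coefficients of these slopes tend to infinity, so $T_{\phi_g}$ is hyperbolic for large $g$ by Thurston's Dehn filling theorem \cite{Th79}. Thus $\phi_g$ is pseudo-Anosov. Filling punctures cannot increase the growth rate of word length, so $\lambda(\phi_g)\le\lambda(\phi_g^\circ)$.

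It remains to see that $\phi_g\in D_g(M)$. The involution of Lemma~\ref{lem:reflections}(1) reflects each circle $\{p_j\}\times S^1$. An invariant solid torus around this circle has a ball as its quotient, and the action on its boundary is the elliptic involution. That involution extends over every Dehn filling, again with a ball as quotient \cite{Mon}. So $T_{\phi_g}$ is a $2$-fold branched cover of a manifold obtained from $M$ by removing three balls and gluing three balls back, which is $M$. The theorem now follows from \eqref{eq:fried}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We shall take a bundle that nearly realizes $\kappa$, draw an efficient diagram on a long cyclic cover of it, and copy that diagram into most of a finite cover of $M$. First we remove the filling hypothesis from Theorem~\ref{thm:diagram}.

\begin{lem}\label{lem:filling}
If a closed hyperbolic $3$-manifold has a diagram of genus $h$ and width $w$, then it has a filling diagram of genus at most $h$ and width at most $w$.
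\end{lem}

\begin{proof}
Among diagrams of width at most $w$ take one of least genus. This genus is at least $2$, so we may give $\Sigma$ a hyperbolic metric. Replace $A_i$ by the union of the geodesics isotopic to its essential components, and push apart any common components of $A_1$ and $A_2$. Up to isotopy, each new piece is an old piece with some disks filled in. Geodesics intersect minimally, so we still have a diagram of width at most $w$.

If it is not filling, some essential simple closed curve misses $A_1\cup A_2$. This curve lies in a piece of each kind, so it bounds a disk in each handlebody. By irreducibility the resulting sphere splits off a Heegaard splitting of $S^3$ of positive genus. Discarding that summand and the curves on it lowers the genus and does not raise the width. This is a contradiction.
\end{proof}

The covers come from Kechris's property MD \cite{Ke}. This says that every probability measure preserving action of the group is a weak limit of finite actions. It holds for closed hyperbolic $3$-manifold groups, by Bowen and Tucker-Drob \cite[Theorem 1.4]{BT} together with \cite{Ag}; see \cite[Proposition 3.10]{FLPS}. We use it in the following form.

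\begin{thm}\label{thm:MD}
Let $\Gamma$ be the fundamental group of a closed hyperbolic $3$-manifold. Suppose that $\Gamma$ acts continuously on a compact metric space $Z$, preserving a non-atomic probability measure. Let $F\subset\Gamma$ be finite and let $\eta>0$. Then there are a finite transitive $\Gamma$-set $\Omega$ and points $z_x\in Z$ $(x\in\Omega)$ such that, for all but $\eta|\Omega|$ elements $x$,
\begin{equation}\label{eq:MD}
\operatorname{dist}(\gamma^{-1}z_{\gamma x},z_x)<\eta\quad\text{for all }\gamma\in F .
\end{equation}
\end{thm}

To obtain this form, assume $1\in F$ and partition $Z$ into finitely many small cells. Property MD gives a finite $\Gamma$-set with an invariant probability measure, and a labeling of its elements by cells, such that for most $x$ the labels of $(\gamma x)_{\gamma\in F}$ are the cells of $(\gamma z)_{\gamma\in F}$ for some $z\in Z$. Restrict to an orbit on which this still holds for most $x$, and choose $z_x$ in the cell that labels $x$.

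Let $M$ and $N$ be closed hyperbolic $3$-manifolds. Take $r>0$ with $100r$ less than $1$ and less than both injectivity radii. An {\it $r$-net} of $N$ is a finite set $P$ in general position, whose points are more than $r$ apart, and which comes within $2r$ of every point of $N$. Its Delaunay triangulation $\cT$ has as tetrahedra the convex hulls of the quadruples of points on the boundary of an empty ball. By general position, small perturbations of the points do not change its local combinatorics.

Suppose that $\cT'$ is a geodesic triangulation of another closed hyperbolic manifold, with vertices labeled by elements of $P$. Call a vertex {\it $(R,\eta)$-good} if, in the universal covers, the combinatorial ball of radius $R$ about it is isomorphic to such a ball of $\cT$, by an isomorphism that preserves centers and labels and changes the volumes of tetrahedra by factors of at most $1+\eta$.

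\begin{lem}\label{lem:approx}
For all $R$ and $\eta>0$, some finite cover $M'$ of $M$ has a labeled triangulation $\cT'$ in which all but $\eta\vol(M')$ vertices are $(R,\eta)$-good. The number of tetrahedra at each vertex of $\cT'$ is bounded by a universal constant.
\end{lem}

\begin{proof}
Write $M=\Gamma\backslash\HH^3$ and $N=\Lambda\backslash\HH^3$. The group $\Gamma$ acts on the compact space $Z=\mathrm{PSL}_2(\mathbb C)/\Lambda$, preserving Haar measure. Let $\widetilde P\subset\HH^3$ be the preimage of $P$, with its labels. A point $z=g\Lambda$ determines the labeled set $Q(z)=g\widetilde P$. It depends continuously on $z$, and $Q(\gamma z)=\gamma Q(z)$.

Let $B_0\subset\HH^3$ be a ball that maps onto $M$. Let $B$ be the concentric ball with radius larger by $R+3$, and put $F=\{\gamma:\gamma B\cap B\ne\emptyset\}$. Fix a very small $\zeta>0$. Apply Theorem~\ref{thm:MD} with an even smaller parameter, and call $x\in\Omega$ {\it typical} if it satisfies \eqref{eq:MD}. Put $M'=\Gamma\backslash(\HH^3\times\Omega)$. For each $x$, the map $\HH^3\times\{x\}\to M'$ is a universal covering.

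Let $P_0\subset M'$ be the union of the images of the sets $(Q(z_x)\cap B)\times\{x\}$, each point being given the label of one point that it comes from. Let $P'$ be a maximal subset of $P_0$ with mutual distances at least $r$. The set $P_0$ is $2r$-dense in $M'$, so $P'$ is $3r$-dense. Move each point of $P'$ by less than $\zeta$ into general position, and let $\cT'$ be the Delaunay triangulation. Its vertices are at least $r/2$ apart and its edges have length at most $8r$. This gives the universal bound.

Let $x$ be typical. The preimage of $P_0$ in $\HH^3\times\{x\}$ is
$$\bigcup_{\gamma\in\Gamma}\ Q(\gamma^{-1}z_{\gamma x})\cap\gamma^{-1}B .$$
It contains $Q(z_x)\cap B$. By \eqref{eq:MD}, each of its points in $B$ lies within $\zeta$ of a point of $Q(z_x)$ with the same label. For small $\zeta$ these clusters have diameter less than $r$ and are more than $r$ apart. By maximality, $P'$ contains exactly one point of every cluster at distance at least $1$ from $\partial B$. In that region the vertex set of $\cT'$ is thus a $2\zeta$-perturbation of $Q(z_x)$. For $\zeta$ small enough, it follows that every vertex in $B_0\times\{x\}$ is $(R,\eta)$-good.

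The sets $B_0\times\{x\}$ cover $M'$, and the number of vertices in each is bounded in terms of $M$ and $r$. Since $\vol(M')=|\Omega|\vol(M)$ and the proportion of atypical $x$ is as small as we wish, the lemma follows.
\end{proof}

We say that a triangulation {\it displays} a Heegaard splitting if the Heegaard surface, and a system of disjoint disks cutting each handlebody into a single ball, are subcomplexes. The next lemma transplants such a splitting. The width has to be controlled everywhere, including where $M'$ does not resemble $N$.

\begin{lem}\label{lem:transplant}
Suppose that $\cT$ has a subdivision $\cK$ with $n$ tetrahedra that displays a Heegaard splitting of genus $h_0$. Then for every $\eta_0>0$, some finite cover $M'$ of $M$ has a diagram of width at most $C_1n$ and of genus $h$ with
$$h-1\le\Bigl(\frac{h_0-1}{\vol(N)}+\eta_0\Bigr)\vol(M').$$
Here $C_1$ is a universal constant.
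\end{lem}

\begin{proof}
Simplices are taken to be open. For a simplex $\sigma$ of a triangulated closed $3$-manifold, let $\mathsf B(\sigma)$ be its handle, that is, the closed star of its barycenter in the second barycentric subdivision. Distinct handles meet exactly when their simplices form a chain under the face relation, and $k+1$ such handles meet in a ball of dimension $3-k$. For a union $Z$ of simplices, the union $\mathsf B(Z)$ of their handles is a compact $3$-manifold homotopy equivalent to $Z$.
\smallskip

{\it Step 1. Strata of $N$.}
Let $Y$ and $W$ be the two handlebodies, with disk systems $\{E_j\}$ and $\{F_j\}$. Partition $N$ into the {\it black strata} $E_j$ and $Y_*=Y\setminus\bigcup E_j$, and the {\it white strata} $\Int F_j$ and $W_*=\Int W\setminus\bigcup F_j$. Each stratum $Z$ is contractible, so $\mathsf B(Z)$ is a ball. No three of these balls of one color meet. Two of one color meet, if at all, in disjoint disks: their intersection is a compact surface with boundary, and its first homology vanishes by the Mayer--Vietoris sequence, since $H_2(Y)=H_2(W)=0$.
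\smallskip

{\it Step 2. A subdivision of $\cT'$.}
Apply Lemma~\ref{lem:approx} with $R$ large and $\eta$ small in terms of $\cK$ and $\eta_0$. Let $U\subset M'$ be the union of the open stars of the $(1,\eta)$-good vertices. The labels define a local homeomorphism $\pi\colon U\to N$. Subdivide each closed tetrahedron at such a vertex as its image is subdivided in $\cK$. Extend over the remaining simplices, in order of dimension, by coning from barycenters. Call the result $\cK'$. Each tetrahedron of $\cT'$ is divided into $O(n)$ tetrahedra, so each simplex of $\cK'$ is a face of $O(n)$ tetrahedra. These implied constants are universal.

A simplex of $\cK'$ is {\it deep} if it lies in a closed tetrahedron of $\cT'$ with an $(R,\eta)$-good vertex. All but $O(n\eta\vol(M'))$ simplices are deep. A {\it lift} of a stratum is the image of a continuous section of $\pi$ over it. Two lifts are equal or disjoint. Each stratum is simply connected, so it lifts homeomorphically to bounded sets in the universal cover of $N$. Hence, for $R$ large, each deep simplex lies in a lift, and the strata adjacent to that lift have lifts adjacent to it.

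Now {\it keep} all lifts that contain deep simplices. Also keep the lifts of the $E_j$ in the closure of a kept lift of $Y_*$, and the lifts of $W_*$ adjacent to a kept lift of some $\Int F_j$. Give kept lifts the colors of their strata. Then
\begin{quote}
$(*)$ the union of the kept black lifts is closed, and the union of the kept white lifts is open.
\end{quote}
Call a simplex {\it free} if it is in no kept lift. Color the free vertices and edges black, and the free triangles and tetrahedra white.
\smallskip

{\it Step 3. The diagram.}
The manifold $M'$ is the union of the colored balls $\mathsf B(Z)$, where $Z$ is a kept lift or a free simplex. By Step 1, the balls of kept lifts of one color meet along disjoint disks. By $(*)$, the ball of a free vertex meets no black balls except those of free edges. The ball of a free edge meets the other black balls exactly in the two disks at its ends. So the black part of $M'$ consists of balls glued along disjoint disks. The dual argument applies to the white part. Each part is thus a disjoint union of handlebodies. Since handlebodies have connected boundary and $M'$ is connected, each part is a single handlebody. The boundaries of the gluing disks form a diagram.

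A crossing of this diagram is a point where two black and two white balls meet. It is the intersection of the four handles of a flag (vertex, edge, triangle, tetrahedron) of $\cK'$. The weight of the piece on $\partial\mathsf B(Z)$ is therefore at most the number of flags that contain a simplex of $Z$. For a lift this number is at most $4\cdot24n$, and for a free simplex it is $O(n)$. So the width is at most $C_1n$.
\smallskip

{\it Step 4. The genus.}
In this step implied constants may depend on $\cK$. For a simplex $\sigma$ of $\cK$, let $d(\sigma)$ be the number of deep simplices over $\sigma$, and let $d=\min_\sigma d(\sigma)$. If $\sigma$ is a face of $\sigma'$, the face relation matches the deep simplices over $\sigma$ with those over $\sigma'$, up to an error bounded by the number of simplices that are not deep. As $N$ is connected, $d(\sigma)=d+O(\eta\vol(M'))$ for all $\sigma$. Comparing volumes of tetrahedra gives $d\vol(N)\le(1+\eta)\vol(M')$.

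By $(*)$ the black simplices form a subcomplex, and its Euler characteristic is $1-h$. A deep simplex is black exactly when its image lies in $Y$. Hence
$$1-h=d\,\chi(Y)+O(\eta\vol(M'))=d\,(1-h_0)+O(\eta\vol(M')).$$
For small $\eta$ this gives the stated bound.
\end{proof}

We now build the splitting to be transplanted. It is essential for the constant in Theorem~\ref{thm:main} that a cover of degree $4m$ costs only about $\lambda^{2m}$ tetrahedra.

\begin{lem}\label{lem:model}
Let $\psi$ be a pseudo-Anosov homeomorphism of $S=\Sigma_q$, with dilatation $\lambda$ and with two nonsingular fixed points. Let $\cT$ be a triangulation of $T_\psi$. There is a constant $C_2$ such that, for every $m\ge1$, the lift of $\cT$ to $N_m=T_{\psi^{4m}}$ has a subdivision with at most $C_2m\lambda^{2m}$ tetrahedra that displays a Heegaard splitting of genus $2q+1$.
\end{lem}

\begin{proof}
Implied constants here are independent of $m$. Give $S$ the singular flat metric in which $\psi$ is affine. This gives $T_\psi$ a piecewise linear structure. By Moise's approximation theorem \cite{Moi}, after a homeomorphism homotopic to the identity and a subdivision, we may assume that each tetrahedron of $\cT$ is a linear simplex in a prism $\Delta\times[0,1]$, where $\Delta\subset S$ is a small Euclidean triangle.

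Let $x_1,x_2$ be the fixed points. Choose a polygonal wedge $R_i$ of $2q$ circles, based at $x_i$, whose complement is an open disk containing $x_{3-i}$. Put $R_2'=\psi^{2m}(R_2)$. Let $D_i$ be a tiny Euclidean triangle around $x_i$. We choose these so small that for $|j|\le4m$ the triangles $\psi^j(D_i)$ are still tiny, $\psi^j(D_1)$ misses $D_2\cup R_2'$, and $\psi^j(D_2)$ misses $D_1\cup R_1$.

Regard $N_m$ as a quotient of $S\times[-m,3m]$, and put
\begin{align*}
Y&=\bigl((S\setminus\Int D_1)\times[-m,m]\bigr)\cup\bigl(D_2\times[m,3m]\bigr),\\
W&=\bigl(D_1\times[-m,m]\bigr)\cup\bigl((S\setminus\Int D_2)\times[m,3m]\bigr).
\end{align*}
This is the standard Heegaard splitting of genus $2q+1$. The disks $(R_1\setminus\Int D_1)\times[-m,m]$ and $D_2\times\{2m\}$ cut $Y$ into a ball. The disks $(R_2'\setminus\Int D_2)\times[m,3m]$ and $D_1\times\{0\}$ cut $W$ into a ball. The integer levels are already subcomplexes. So it suffices to make subcomplexes of
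$$(R_1\cup\partial D_1)\times[-m,m]\quad\text{and}\quad(R_2'\cup\partial D_2)\times[m,3m].$$

Identify a block $S\times[j,j+1]$ with $S\times[0,1]$ by $(x,t)\mapsto(\psi^{-j}x,t-j)$. In this block the set just displayed becomes $G\times[0,1]$, where $G$ is the union of the boundary of a tiny triangle and a graph $\psi^{e}(R_i)$ with $|e|\le m$. Thus $G$ consists of boundedly many straight segments, each of length $O(\lambda^m)$. It meets each triangle $\Delta$ in at most $k=O(\lambda^m)$ segments.

Cut each tetrahedron over $\Delta$ by the vertical planes that contain these segments, and by one transverse vertical plane through each endpoint. Subdivide each face and each edge of the lifted triangulation by all the lines and points coming from the tetrahedra incident to it. This gives a regular cell complex with convex cells, in which the required sets are subcomplexes. In one tetrahedron there are $O(k)$ planes. Since they are all vertical, each contains $O(k)$ edges. Each face of the tetrahedron contains $O(k^2)$ edges. So the tetrahedron contains $O(k^2)$ flags. There are $4m$ blocks, and hence the barycentric subdivision has $O(mk^2)=O(m\lambda^{2m})$ tetrahedra.
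\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is \eqref{eq:lower} with $d=2$.

For the upper bound, take a pseudo-Anosov homeomorphism $\psi$ of some $\Sigma_q$ with $\Ent(\psi)<(\kappa+\varepsilon)\vol(T_\psi)$. Taking powers and lifting to finite covers of the surface do not change the ratio $\Ent/\vol$. So we may assume that $\psi$ has two nonsingular fixed points, and that $q$ is so large that
\begin{equation}\label{eq:choice}
\frac{2q\log\lambda}{\vol(T_\psi)}<\kappa+\varepsilon,\qquad\lambda=\lambda(\psi).
\end{equation}
Fix $r$ small for both $M$ and $T_\psi$, and let $\cT$ be the Delaunay triangulation of an $r$-net of $T_\psi$. Its lift to $N_m$ is the Delaunay triangulation of an $r$-net of $N_m$, and $\vol(N_m)=4m\vol(T_\psi)$.

Apply Lemma~\ref{lem:model}, and then Lemma~\ref{lem:transplant} with $N=N_m$. For any $m$ and $\eta_0$ we obtain a finite cover $M'$ of $M$, with a diagram whose width $w$ and genus $h$ satisfy
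$$w\le C_1C_2\,m\lambda^{2m},\qquad\frac{h-1}{\vol(M')}\le\frac{q}{2m\vol(T_\psi)}+\eta_0 .$$
Both inequalities persist when the diagram is lifted to further finite covers. They give
$$\frac{(2h+1)\log(C_0w)}{\vol(M')}\le\Bigl(\frac{q}{m\vol(T_\psi)}+2\eta_0+\frac3{\vol(M')}\Bigr)\bigl(2m\log\lambda+\log(C_0C_1C_2m)\bigr).$$
Choose $m$ large, then $\eta_0$ small, and finally pass to a further cover $M_0$ of large volume, using residual finiteness. By \eqref{eq:choice}, every finite cover $M'$ of $M_0$ then has a diagram with
\begin{equation}\label{eq:final}
(2h+1)\log(C_0w)<(\kappa+\varepsilon)\vol(M').
\end{equation}
Lemma~\ref{lem:filling} and Theorem~\ref{thm:diagram} now give the upper bound for all large $g$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:volume} and \ref{cor:heegaard}]
Theorem~\ref{thm:main} gives branched covers $T_\phi\to M'\to M$ of degree $d=2\vol(M')/\vol(M)$ with $\Ent(\phi)\le(\kappa+\varepsilon)\,d\vol(M)$. With \eqref{eq:lower} this proves Corollary~\ref{cor:volume}. The inequality of Corollary~\ref{cor:heegaard} follows from \eqref{eq:lower}, Lemma~\ref{lem:filling} and Theorem~\ref{thm:diagram}. Its sharpness is \eqref{eq:final}.
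\end{proof}

Branching is what allowed us to fiber the part of $M'$ that does not resemble the model. Our method does not decide whether it can be avoided.

\begin{ques}
Does Corollary~\ref{cor:volume} remain true when the infimum is restricted to unbranched fibered covers of $M$?
\end{ques}

\end{document}
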